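\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title{Distributive congruence lattices -- one operation suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\down}{{\downarrow}}
\def\s{\sigma}
\def\e{\varepsilon}
\def\Om{\Omega}

\begin{document}

\begin{abstract}
We prove that every distributive algebraic lattice is the congruence
lattice of a groupoid, that is, of a set with a single binary
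operation. This answers the question whether a finite similarity type
suffices for such lattices. The groupoid can be chosen locally finite
and with $3$-permutable congruences, and diagrams of lattices indexed
by a join-semilattice can be represented simultaneously. The proof
attaches a support to each pair of elements, constructs these supports
one prime at a time, and then classifies congruences by support. Its
terminology follows the treatment of ideal lattices by Buan, Krause, and
Solberg.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The congruences of an algebra generalize the ideals of a ring, and they
always form an algebraic lattice. Gr\"atzer and Schmidt showed that
every algebraic lattice arises in this way \cite{GS}. However, the
number of operations in their construction grows with the lattice. In
this paper we determine how many operations are needed when the lattice
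is distributive.

Two known results show what may happen. Let $V$ be an infinite
dimensional vector space over an uncountable field $k$. Freese, Lampe,
and Taylor proved that an algebra whose congruence lattice is the
lattice of subspaces of $V$ has at least $\card k$ operations
\cite{FLT}. Thus no similarity type serves for all modular algebraic
lattices. On the other hand, Lampe proved that an algebraic lattice is
the congruence lattice of a groupoid provided that its greatest element
is compact \cite{L1}. Here and below, a \emph{groupoid} is a set with
one binary operation.

For distributive algebraic lattices, Dilworth's congruence lattice
problem asked for a representation by a lattice. Such a representation
exists if the compact elements are closed under binary meets, by a
theorem of Schmidt \cite{S}, or if there are at most $\aleph_1$ compact
elements, by a theorem of Huhn \cite{H}. In general it does not exist,
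as Wehrung showed \cite{W1}, and there are counterexamples with
$\aleph_2$ compact elements \cite{R}. Groups and modules do not suffice
either \cite{RTW}. This leaves the following question.
\begin{quote}
\emph{Is every distributive algebraic lattice the congruence lattice of
an algebra with finitely many operations?}
\end{quote}
It is among the open problems recorded in \cite{W1}, and to our
knowledge it has remained unanswered.

We show that the answer is yes. More precisely, \emph{every
distributive algebraic lattice is isomorphic to the congruence lattice
of a locally finite groupoid with $3$-permutable congruences}; see
Theorem~\ref{th:main}. The operation cannot be replaced by finitely
many unary ones, and $3$-permutability cannot be improved to
permutability. We also represent diagrams which are indexed by a
join-semilattice; see Theorem~\ref{th:diagram}. For a single map
between lattices with compact greatest elements, preserving these
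elements, a representation by groupoids is due to Lampe \cite{L2}.

Our terminology follows the work of Buan, Krause, and Solberg on ideal
lattices \cite{BKS}. They describe such a lattice through its compact
elements, describe compact elements through their supports in the prime
spectrum, and recognize the lattice by means of a classifying support
datum. Our problem goes the other way: the lattice is given, and we
manufacture an algebra together with a classifying support datum. There
is one serious obstacle. A distributive algebraic lattice, with the
meet as multiplication, is an ideal lattice only if its greatest
element is compact and the compact elements are closed under binary
meets. These are exactly the hypotheses of Lampe and Schmidt, and in
the open cases both fail.

The paper is organized around this obstacle. In the first section we
cover the compact elements by finite distributive lattices, each of
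which is an ideal lattice. Then we define support data on algebras and
give a criterion for them to be classifying. Sections~\ref{se:adm} and
\ref{se:glue} are the heart of the paper. We consider terms in one
ternary operation and glue support data, which are given on finite sets
of generators, over the primes of a finite lattice. The gluing is
possible because of a single inequality, called (A3) below, and the
point is that this inequality holds again after gluing. The remaining
sections carry out the induction, pass to a binary operation, and treat
diagrams.

Several ingredients have a history. Our support data are the
semilattice-valued distances which go back to J\'onsson \cite{J} and
are used in \cite{P1,RTW}. Approximating by finite distributive
semilattices is the approach of Pudl\'ak \cite{P2}, and projections
onto substructures appear in an induction over finite sets in work of
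Wehrung \cite{W2}. Using one argument of an operation as a name for a
unary map is an idea from \cite{L1}. Reducing the similarity type by
passing to a power of the algebra is in the spirit of McKenzie
\cite{M}. We prove everything that is needed, apart from textbook facts
about lattices and congruences.

\section{Distributive algebraic lattices}

\subsection{Compact elements}
An element $a$ of a complete lattice is \emph{compact} if
$a\leq\bigvee X$ implies $a\leq\bigvee X'$ for some finite
$X'\subseteq X$. The lattice is \emph{algebraic} if each element is a
join of compact elements. Throughout, $L$ denotes a distributive
algebraic lattice and $L^c$ its set of compact elements. This set
contains $0$ and is closed under finite joins, but it need not be
closed under meets.

\begin{defn}
A \emph{chart} of $L$ is a finite subset $K\subseteq L^c$ which
contains $0$, is closed under finite joins, and is a distributive
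lattice in the induced order.
\end{defn}

Joins in a chart agree with joins in $L$, while meets usually do not.
The following lemma is due to Ershov and Pudl\'ak; see \cite{P2}. We
include a proof.

\begin{lem}\label{le:chart}
Every finite subset $X\subseteq L^c$ is contained in a chart.
\end{lem}
\begin{proof}
The sublattice $D\subseteq L$ generated by $X\cup\{0\}$ is finite and
distributive. Let $J$ be its set of non-zero join-irreducible elements.
For each $j\in J$ choose a compact element $j'\leq j$, and set
$\psi(d)=\bigvee_{j\leq d}j'$ for $d\in D$. Taking the elements $j'$
large enough, we can arrange that
\begin{enumerate}
\item $\psi(x)=x$ for all $x\in X$, and
\item $j'\not\leq d$ whenever $j\in J$ and $d\in D$ satisfy
$j\not\leq d$.
\end{enumerate}
Indeed, these are finitely many conditions, each is preserved when the
$j'$ are enlarged, and each can be met because $L$ is algebraic and the
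elements of $X$ are compact. The map $\psi\colon D\to L^c$ preserves
finite joins, since the elements of $J$ are join-prime in $D$. If
$\psi(d)\leq\psi(e)$, then $j'\leq\psi(e)\leq e$ for all $j\leq d$, and
(2) yields $d\leq e$. Thus $\psi(D)$ is isomorphic to $D$, and it is a
chart containing $X$.
\end{proof}

\subsection{The prime spectrum of a chart}
Fix a chart $K$. In this subsection, meets and the greatest element $1$
are taken in $K$. With the meet as multiplication, $K$ is an ideal
lattice in the sense of \cite{BKS}. An element $p\neq 1$ is
\emph{prime} if $a\wedge b\leq p$ implies $a\leq p$ or $b\leq p$. We
write $\Spec K$ for the set of primes and
$$\supp(a)=\{p\in\Spec K\mid a\not\leq p\}\quad\text{for}\quad a\in K.$$
Each element of a finite distributive lattice is the meet of the primes
above it. Hence $a\leq b$ if and only if $\supp(a)\subseteq\supp(b)$.
We need the left adjoint of the support map.

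\begin{lem}\label{le:hull}
For each subset $Y\subseteq\Spec K$ there is an element
$\langle Y\rangle\in K$ such that
$$\langle Y\rangle\leq a\quad\iff\quad Y\subseteq\supp(a)
\qquad\text{for}\quad a\in K.$$
Moreover, $\langle\supp(a)\rangle=a$ for all $a\in K$.
\end{lem}
\begin{proof}
The elements $a$ with $Y\subseteq\supp(a)$ form an upper set. This set
contains $1$, and it is closed under meets since
$\supp(a\wedge b)=\supp(a)\cap\supp(b)$. Let $\langle Y\rangle$ be its
least element. The last assertion holds because $\supp$ is an order
embedding.
\end{proof}

\section{Support data}

Let $A$ be an algebra of any similarity type. We write $\Con A$ for its
lattice of congruences and $\Cg(x,y)$ for the least congruence
containing a pair $(x,y)$. Recall that $A$ has \emph{$3$-permutable
congruences} if $\alpha\vee\beta=\alpha\circ\beta\circ\alpha$ for all
$\alpha,\beta\in\Con A$, and that $A$ is \emph{locally finite} if its
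finitely generated subalgebras are finite.

\begin{defn}
A \emph{support datum} on $A$ with values in $L$ is a map
$\s\colon A\times A\to L^c$ with the following properties.
\begin{enumerate}
\item[(S1)] For all $x,y,z\in A$,
$$\s(x,x)=0,\quad\s(x,y)=\s(y,x),\quad\s(x,z)\leq\s(x,y)\vee\s(y,z).$$
\item[(S2)] For each basic operation $f$ and all $x_i,y_i\in A$,
$$\s\big(f(x_1,\ldots,x_n),f(y_1,\ldots,y_n)\big)\leq
\s(x_1,y_1)\vee\cdots\vee\s(x_n,y_n).$$
\end{enumerate}
\end{defn}

Given a support datum $\s$, each $a\in L$ determines a congruence
$$\theta(a)=\{(x,y)\in A\times A\mid\s(x,y)\leq a\}.$$
We call $\s$ \emph{separated} if $\theta(0)$ is the equality relation.
By (S1), any support datum on $A$ induces a separated one on
$A/\theta(0)$. We call $\s$ \emph{classifying} if the map
$\theta\colon L\to\Con A$ is a lattice isomorphism. In that case
\begin{equation}\label{eq:principal}
\Cg(x,y)=\theta(\s(x,y))\quad\text{for all}\quad x,y\in A.
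\end{equation}

The next criterion is a variant of the V-condition of type $2$ from
\cite{RTW}.

\begin{prop}\label{pr:class}
Let $\s\colon A\times A\to L^c$ be a separated and surjective support
datum which satisfies the following condition.
\begin{enumerate}
\item[(S3)] If $x,z,u,v\in A$ and $b\in L^c$ satisfy
$\s(x,z)\leq\s(u,v)\vee b$, then there are $x',z'\in A$ such that
$$(x,x')\in\Cg(u,v),\quad\s(x',z')\leq b,\quad(z',z)\in\Cg(u,v).$$
\end{enumerate}
Then $\s$ is classifying and $A$ has $3$-permutable congruences.
\end{prop}
\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{eq:gen}
\s(x,z)\leq\bigvee_{i=1}^n\s(u_i,v_i)\quad\Longrightarrow\quad
(x,z)\in\bigvee_{i=1}^n\Cg(u_i,v_i).
\end{equation}
For $n=0$ this says that $\s$ is separated. For $n>0$, apply (S3) with
$(u,v)=(u_n,v_n)$ and $b=\bigvee_{i<n}\s(u_i,v_i)$, and then apply the
induction hypothesis to $(x',z')$.

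Let $\alpha\in\Con A$ and let $a$ be the join of all $\s(u,v)$ with
$(u,v)\in\alpha$. Then $\alpha\subseteq\theta(a)$. The other inclusion
follows from \eqref{eq:gen}, since the values of $\s$ are compact. Thus
$\theta$ is surjective. If $\theta(a)\subseteq\theta(a')$, then every
compact element below $a$ lies below $a'$, because it is a value of
$\s$. So $a\leq a'$, and $\theta$ is an isomorphism.

Finally, let $(x,z)\in\theta(a)\vee\theta(a')=\theta(a\vee a')$. There
are compact elements $c\leq a$ and $b\leq a'$ with
$\s(x,z)\leq c\vee b$. Choose $u,v$ with $\s(u,v)=c$. Then
$\Cg(u,v)\subseteq\theta(a)$, and (S3) shows that $(x,z)$ belongs to
$\theta(a)\circ\theta(a')\circ\theta(a)$.
\end{proof}

\section{Admissible support data}\label{se:adm}

From now until the end of Section~\ref{se:class}, all algebras have a
constant $o$, a ternary operation $t$, and no further operations. We
shall impose the identity $t(x,o,y)=x$. One should think of
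$t(x,\ell,-)$ as a unary map with name $\ell$, which is constant at the
primes where $\ell$ agrees with $o$. This identity forces the support of
the pair $t(x,\ell,y),\,t(x,\ell,y')$ to lie below both $\s(\ell,o)$
and $\s(y,y')$. The meet of these two elements need not be compact. So
smaller compact elements have to be chosen, coherently for all terms,
and this section sets up the bookkeeping.

\subsection{Levels and projections}
Let $\Om$ be a partially ordered set such that
$$\down\tau=\{\rho\in\Om\mid\rho\leq\tau\}$$ is finite for every
$\tau\in\Om$. A \emph{level} is a finite subset $F\subseteq\Om$ such
that $\down\tau\subseteq F$ for all $\tau\in F$. Finite unions and
intersections of levels are levels, and each finite subset of $\Om$ is
contained in a level.

For $X\subseteq\Om$, let $T(X)$ be the algebra of all terms built from
$o$ and the elements of $X$ by means of $t$. No identities are imposed.
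For a level $F$, the \emph{projection} $\pi_F$ is the endomorphism of
$T(\Om)$ which fixes the generators in $F$ and sends all other
generators to $o$. It has image $T(F)$, it is the identity on $T(F)$,
and
$$\pi_E\pi_F=\pi_{E\cap F}\quad\text{for all levels}\quad E,F.$$

\subsection{Admissibility}
\begin{defn}
Let $G$ be a level. A support datum $\s$ on $T(G)$ is
\emph{admissible} if the following holds.
\begin{enumerate}
\item[(A1)] We have $\s(t(x,o,y),x)=0$ for all $x,y\in T(G)$.
\item[(A2)] The algebra $T(G)/\theta(0)$ is finite.
\item[(A3)] For all levels $E,F\subseteq G$, all $x\in T(G)$, and all
$w\in T(E)$,
$$\s(\pi_Fx,\pi_{E\cap F}x)\leq\s(x,w).$$
\end{enumerate}
\end{defn}

The case $F=G$ of (A3) reads
\begin{equation}\label{eq:nearest}
\s(x,\pi_Ex)\leq\s(x,w)\quad\text{for}\quad w\in T(E).
\end{equation}
Thus $\pi_Ex$ is a point of $T(E)$ nearest to $x$. We stress that the
inequality $\s(\pi_Fx,\pi_Fy)\leq\s(x,y)$ is not required for arbitrary
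$x$ and $y$.

\begin{lem}\label{le:adm}
Let $\s$ be an admissible support datum on $T(G)$.
\begin{enumerate}
\item The map $\s$ has finitely many values, and
$T(\emptyset)/\theta(0)$ has one element.
\item For levels $E,F\subseteq G$ and $a\in L$, the images of $T(E)$
and $T(F)$ in $T(G)/\theta(a)$ intersect in the image of $T(E\cap F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first assertion follows from (A2). The second follows from (A1)
by induction on terms.

(2) Let $x\in T(F)$ and $w\in T(E)$ with $\s(x,w)\leq a$. Then
$\s(x,\pi_Ex)\leq a$ by \eqref{eq:nearest}, and $\pi_Ex$ belongs to
$T(E\cap F)$.
\end{proof}

\section{Gluing support data}\label{se:glue}

In this section we fix a non-empty level $G$. A level $F$ is called
\emph{proper} if $F\subsetneq G$. We assume that the following data are
given.
\begin{enumerate}
\item[--] For each proper level $F$, an admissible support datum $\s_F$
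on $T(F)$, such that $\s_F$ restricts to $\s_E$ whenever
$E\subseteq F$.
\item[--] If $G$ has a greatest element $\tau$, a term
$u\in T(G\setminus\{\tau\})$ and an element $c\in L^c$.
\end{enumerate}
Observe that a greatest element of $G$ lies in no proper level, whereas
any other element $\rho\in G$ lies in the proper level $\down\rho$. Our
aim is to extend the maps $\s_F$ to an admissible support datum on
$T(G)$.

By Lemmas~\ref{le:chart} and \ref{le:adm}, there is a chart $K$ which
contains all values of all $\s_F$, and also $c$ if $G$ has a greatest
element. We fix such a chart.

\subsection{The stalk at a prime}
Fix $p\in\Spec K$. For a proper level $F$, consider the finite algebra
$$B_F=T(F)/\{(x,y)\mid\s_F(x,y)\leq p\}.$$
An inclusion $E\subseteq F$ induces an injective homomorphism
$B_E\to B_F$.

\begin{lem}\label{le:amalgam}
The algebras $B_F$ can be identified with subsets of a finite set
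$B=\bigcup_FB_F$, in such a way that the maps $B_E\to B_F$ become
inclusions and
$$B_E\cap B_F=B_{E\cap F}\quad\text{for all proper levels}\quad E,F.$$
\end{lem}
\begin{proof}
Let $N_E$ be the set of elements of $B_E$ which do not come from
$B_{E'}$ for any level $E'\subsetneq E$. By Lemma~\ref{le:adm}, for
each element of $B_F$ there is a least level $E\subseteq F$ such that
it comes from $B_E$. Since all transition maps are injective, the
elements with least level $E$ are precisely the images of the elements
of $N_E$. Thus the canonical map
$$\coprod_{E\subseteq F}N_E\longrightarrow B_F$$
is bijective, and these bijections are compatible with the transition
maps. Now let $B$ be the disjoint union of the sets $N_E$ for all
proper levels $E$.
\end{proof}

Note that $B_\emptyset=\{o\}$. We write $\bar x\in B$ for the class of
a term $x$ which belongs to $T(F)$ for some proper level $F$. Adjoin
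two new elements to $B$ and set
$$M_p=B\sqcup\{\lambda,\infty\}.$$
We make $M_p$ into an algebra, called the \emph{stalk} at $p$. Its
constant is $o\in B_\emptyset$, and $t(\alpha,\beta,\gamma)$ is defined
by the following rules.
\begin{enumerate}
\item[(T1)] If $\alpha,\beta,\gamma\in B_F$ for some proper level $F$,
then $t(\alpha,\beta,\gamma)$ is computed in $B_F$.
\item[(T2)] If $\beta=o$, then $t(\alpha,\beta,\gamma)=\alpha$.
\item[(T3)] If $G$ has a greatest element, $\beta=\lambda$, and
$\gamma=\bar u$, then $t(\alpha,\beta,\gamma)=\alpha$.
\item[(T4)] In all other cases $t(\alpha,\beta,\gamma)=\infty$.
\end{enumerate}
These rules are consistent. If three elements lie in both $B_E$ and
$B_F$, then they lie in the common subalgebra $B_{E\cap F}$, so (T1)
does not depend on $F$. Rules (T1) and (T2) agree where both apply, by
(A1). Rule (T3) overlaps with neither of them.

Let $\e_p\colon T(G)\to M_p$ be the homomorphism which sends each
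generator $\rho$ other than a greatest element to $\bar\rho$, and which
sends a greatest element $\tau$ to
$$\e_p(\tau)=\begin{cases}o&\text{if }c\leq p,\\
\lambda&\text{if }c\not\leq p.\end{cases}$$
It follows from (T1) that $\e_p(x)=\bar x$ for all $x\in T(F)$ and all
proper levels $F$.

\subsection{Projections at a prime}
The next lemma is the main step of the paper.

\begin{lem}\label{le:key}
Write $\e=\e_p$. Every term $x\in T(G)$ has the following properties.
\begin{enumerate}
\item If $\e(x)\in B_E$ for a proper level $E$, then
$\e(\pi_Fx)=\e(\pi_{E\cap F}x)$ for all levels $F\subseteq G$.
\item If $\e(x)\in\{o,\lambda\}$, then $\e(\pi_Fx)=o$ for all proper
levels $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $x\in T(H)$ for a proper level $H$. If
$\e(x)\in B_E$, then $\e(x)\in B_{E\cap H}$ by
Lemma~\ref{le:amalgam}. So there is $w\in T(E\cap H)$ with
$\s_H(x,w)\leq p$. We have $\pi_Fx=\pi_{F\cap H}x$ and
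$\pi_{E\cap F}x=\pi_{E\cap F\cap H}x$. Condition (A3) for $\s_H$,
applied to the levels $E\cap H$ and $F\cap H$, gives
$$\s_H(\pi_Fx,\pi_{E\cap F}x)\leq\s_H(x,w)\leq p.$$
This proves (1). Since $\e(x)\neq\lambda$ and $B_\emptyset=\{o\}$,
property (2) is the case $E=\emptyset$ of (1).

Now we argue by induction on $x$. The case just treated covers $o$ and
all generators except a greatest element $\tau$. We have $\pi_F\tau=o$
for every proper level $F$, and this gives (2) for $\tau$. If
$\e(\tau)\in B_E$, then $\e(\tau)=o$, so all projections of $\tau$ are
sent to $o$. This gives (1) for $\tau$.

Let $x=t(x_1,x_2,x_3)$, where the $x_i$ have both properties. There is
nothing to prove if $\e(x)=\infty$. So we may assume that one of the
rules (T1)--(T3) applies to $\e(x_1),\e(x_2),\e(x_3)$. We shall find a
term $x'\in T(G)$ which is already known to have both properties and
satisfies
\begin{equation}\label{eq:same}
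\e(\pi_Fx)=\e(\pi_Fx')\quad\text{for all levels}\quad F\subseteq G.
\end{equation}
This suffices. Indeed, the case $F=G$ gives $\e(x)=\e(x')$, and then
\eqref{eq:same} transfers (1) and (2) from $x'$ to $x$.

Suppose that (T1) applies, say $\e(x_i)\in B_H$ for all $i$, with $H$
proper. Property (1) for $x_i$ says that
$\e(\pi_Fx_i)=\e(\pi_F\pi_Hx_i)$ for all levels $F\subseteq G$. The
maps $\e$, $\pi_F$, and $\pi_H$ are homomorphisms, so \eqref{eq:same}
holds for $x'=\pi_Hx$. This term lies in $T(H)$ and was treated at the
beginning of the proof.

Suppose that (T2) or (T3) applies. Then $\e(x)=\e(x_1)$ and
$\e(x_2)\in\{o,\lambda\}$. For a proper level $F$, property (2) for
$x_2$ gives $\e(\pi_Fx_2)=o$, and therefore
$$\e(\pi_Fx)=t\big(\e(\pi_Fx_1),o,\e(\pi_Fx_3)\big)=\e(\pi_Fx_1)$$
by (T2). Thus \eqref{eq:same} holds for $x'=x_1$.
\end{proof}

\subsection{The glued support datum}
We now let $p$ vary. The support of a pair of terms is defined to be
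the least element of $K$ which accounts for all stalks in which the two
terms differ.

\begin{thm}\label{th:glue}
The formula
$$\s(x,y)=\big\langle\{p\in\Spec K\mid\e_p(x)\neq\e_p(y)\}\big\rangle$$
defines an admissible support datum on $T(G)$ which restricts to $\s_F$
for every proper level $F$. If $G$ has a greatest element $\tau$ and
$H=G\setminus\{\tau\}$, then the following holds in addition.
\begin{enumerate}
\item We have $\s(\tau,o)=c$.
\item We have $\s(t(x,\tau,u),x)=0$ for all $x\in T(G)$.
\item Let $x,z,v\in T(H)$ and let $b$ be a value of $\s_H$. If
$\s(u,v)=c$ and $\s(x,z)\leq c\vee b$, then
$$\s\big(t(x,\tau,v),t(z,\tau,v)\big)\leq b.$$
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{le:hull}, we have for $a\in K$
\begin{equation}\label{eq:test}
\s(x,y)\leq a\quad\iff\quad\e_p(x)=\e_p(y)\text{ for all primes }
p\geq a.
\end{equation}
So the pairs with $\s(x,y)\leq a$ form an intersection of kernels of
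homomorphisms, and hence a congruence. This yields (S1) and (S2).

If $x,y\in T(F)$ for a proper level $F$, then the primes with
$\e_p(x)\neq\e_p(y)$ form the set $\supp(\s_F(x,y))$. Thus
$\s(x,y)=\s_F(x,y)$ by Lemma~\ref{le:hull}.

Condition (A1) follows from (T2). Condition (A2) holds because
$T(G)/\theta(0)$ embeds into the product of the finitely many finite
algebras $M_p$. Condition (A3) is trivial for $E=G$. So let $E$ be
proper, $w\in T(E)$, and let $p$ be a prime with $\s(x,w)\leq p$. Then
$\e_p(x)=\e_p(w)$ lies in the subset $B_E$ of $M_p$, and
Lemma~\ref{le:key} gives $\e_p(\pi_Fx)=\e_p(\pi_{E\cap F}x)$. Now (A3)
follows from \eqref{eq:test}.

It remains to check the three additional assertions. The primes with
$\e_p(\tau)\neq o$ form the set $\supp(c)$, which proves (1). For (2),
note that $\e_p(t(x,\tau,u))=\e_p(x)$ for every $p$, by (T2) if
$c\leq p$ and by (T3) otherwise.

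For (3), observe that $b\in K$ and fix a prime $p\geq b$. By
\eqref{eq:test}, we need to show that $\e_p$ identifies $t(x,\tau,v)$
and $t(z,\tau,v)$. If $c\leq p$, then $\s_H(x,z)\leq c\vee b\leq p$.
So $\e_p(x)=\e_p(z)$, and we are done. If $c\not\leq p$, then
$\e_p(\tau)=\lambda$, and $\bar v\neq\bar u$ because $\s_H(u,v)=c$.
Hence both terms are sent to $\infty$, by (T4).
\end{proof}

\section{A classifying support datum}\label{se:class}

We apply Theorem~\ref{th:glue} to a supply of generators which provides
a name for every map that is needed in (S3).

\begin{lem}\label{le:names}
There is a partially ordered set $\Om$ such that each $\down\tau$ is
finite, together with elements
$$u_\tau\in T(\down\tau\setminus\{\tau\})\quad\text{and}\quad
c_\tau\in L^c\qquad(\tau\in\Om),$$
having the following property. For each level $H$, each $u\in T(H)$,
and each $c\in L^c$, there exists $\tau\in\Om$ with
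$$\down\tau\setminus\{\tau\}=H,\quad u_\tau=u,\quad c_\tau=c.$$
\end{lem}
\begin{proof}
Let $\Om_0=\emptyset$. We obtain $\Om_{n+1}$ from $\Om_n$ by adding a
new maximal element $\tau$ for each triple $(H,u,c)$, where $H$ is a
level of $\Om_n$, $u\in T(H)$, and $c\in L^c$. The elements strictly
below $\tau$ are by definition those of $H$, and we set $u_\tau=u$ and
$c_\tau=c$. The union $\Om=\bigcup_n\Om_n$ has the required property,
since each of its levels is a level of some $\Om_n$.
\end{proof}

We call an element $\tau$ as in the lemma a \emph{name} for $(H,u,c)$.

\begin{thm}\label{th:ternary}
There exists a locally finite algebra $(A,t,o)$ which satisfies the
identity $t(x,o,y)=x$, has $3$-permutable congruences, and carries a
classifying support datum with values in $L$.
\end{thm}
\begin{proof}
Take $\Om$ from Lemma~\ref{le:names}. We define admissible support data
$\s_G$ on $T(G)$ for all levels $G$, by induction on $\card G$. Let
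$\s_\emptyset=0$. For $G\neq\emptyset$, let $\s_G$ be obtained from the
$\s_F$ with $F\subsetneq G$ by Theorem~\ref{th:glue}. If $G$ has a
greatest element $\tau$, we use $u=u_\tau$ and $c=c_\tau$.

The maps $\s_G$ are compatible with restriction, and the levels form a
directed set. So we obtain a support datum $\s$ on $T(\Om)$, and a
separated support datum on
$$A=T(\Om)/\theta(0)$$
which we also denote by $\s$. The identity $t(x,o,y)=x$ holds in $A$ by
(A1), and $A$ is locally finite by (A2).

We verify the hypotheses of Proposition~\ref{pr:class}. If $\tau$ is a
name for $(\emptyset,o,c)$, then $\s(\tau,o)=c$ by
Theorem~\ref{th:glue}(1). Thus $\s$ is surjective. To check (S3), let
$x,z,u,v$ be terms and $b\in L^c$ with $\s(x,z)\leq\s(u,v)\vee b$.
Choose a level $H$ which contains a name for $(\emptyset,o,b)$ and all
generators occurring in $x,z,u,v$. Then $b$ is a value of $\s_H$. Let
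$\tau$ be a name for $(H,u,\s(u,v))$ and set
$$x'=t(x,\tau,v)\quad\text{and}\quad z'=t(z,\tau,v).$$
We apply Theorem~\ref{th:glue} to the level $\down\tau$. Part (2) shows
that $x=t(x,\tau,u)$ and $z=t(z,\tau,u)$ in $A$. Hence $(x,x')$ and
$(z',z)$ belong to $\Cg(u,v)$. Part (3) shows that $\s(x',z')\leq b$.
Thus (S3) holds, and Proposition~\ref{pr:class} finishes the proof.
\end{proof}

\section{Groupoids}

It remains to trade the ternary operation for a binary one. Let
$(A,t,o)$ be an algebra with $t(a,o,o)=a$ for all $a\in A$. We denote
by $\Gamma(A)$ the groupoid with underlying set $A^3$ and product
$$(x_1,x_2,x_3)\cdot(y_1,y_2,y_3)=\big(x_2,\,t(x_3,y_2,y_3),\,y_1\big).$$
For an equivalence relation $\alpha$ on $A$, let $\alpha^3$ be the
componentwise relation on $A^3$.

\begin{lem}\label{le:groupoid}
The map $\alpha\mapsto\alpha^3$ is an isomorphism
$\Con A\to\Con\Gamma(A)$. If $A$ is locally finite or has
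$3$-permutable congruences, then $\Gamma(A)$ has the same property.
\end{lem}
\begin{proof}
It is clear that $\alpha\mapsto\alpha^3$ is an order embedding of
$\Con A$ into $\Con\Gamma(A)$. To prove surjectivity, write
$\iota(a)=(a,o,o)$ for $a\in A$, and $e=\iota(o)$. For $x\in A^3$ we
have $x\cdot\iota(a)=(x_2,x_3,a)$. It follows that
\begin{equation}\label{eq:assemble}
\big((e\cdot\iota(x_1))\cdot\iota(x_2)\big)\cdot\iota(x_3)=x.
\end{equation}
We also have $e\cdot x=(o,t(o,x_2,x_3),x_1)$, and therefore
\begin{equation}\label{eq:extract}
((e\cdot x)\cdot e)\cdot e=\iota(x_1).
\end{equation}
Replacing $x$ by $x\cdot e=(x_2,x_3,o)$ and by
$(x\cdot e)\cdot e=(x_3,o,o)$ in \eqref{eq:extract}, we see that each
of the three maps $x\mapsto\iota(x_i)$ is a polynomial of $\Gamma(A)$.

Now let $\Phi\in\Con\Gamma(A)$, and let $\alpha$ consist of all pairs
$(a,a')$ with $(\iota(a),\iota(a'))\in\Phi$. Then
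$\alpha^3\subseteq\Phi$ by \eqref{eq:assemble}, and
$\Phi\subseteq\alpha^3$ because the maps $x\mapsto\iota(x_i)$ preserve
$\Phi$. The formula
$$(o,o,a)\cdot(o,b,c)=(o,t(a,b,c),o)$$
shows that $\alpha$ is compatible with $t$. Thus $\alpha\in\Con A$ and
$\Phi=\alpha^3$.

Relational products are computed componentwise, so $3$-permutability
passes to $\Gamma(A)$. If $A$ is locally finite, then each finite
subset of $\Gamma(A)$ lies in $\Gamma(A')$ for a finite subalgebra
$A'\subseteq A$.
\end{proof}

We arrive at the main result.

\begin{thm}\label{th:main}
Every distributive algebraic lattice is isomorphic to the congruence
lattice of a locally finite groupoid with $3$-permutable congruences.
\end{thm}
\begin{proof}
Apply Lemma~\ref{le:groupoid} to the algebra from
Theorem~\ref{th:ternary}.
\end{proof}

\begin{rem}
The theorem is sharp in several respects.

(1) Distributivity cannot be weakened to modularity, even if one allows
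an arbitrary fixed similarity type \cite{FLT}. Without distributivity
there is in general no locally finite representation either \cite{K}.

(2) There is a distributive algebraic lattice with $\aleph_2$ compact
elements which is not the congruence lattice of any algebra with
permutable congruences \cite{RTW}.

(3) An operation of arity at least two is needed. Suppose that $A$ has
countably many operations, all of them at most unary. Then $\Cg(u,v)$
is generated as an equivalence relation by the countably many pairs
$(f(u),f(v))$, where $f$ runs through the composites of unary
operations. So a compact congruence contains only countably many pairs
of distinct elements, and it has only countably many compact
congruences below it. This excludes the chain of all ordinals
$\leq\omega_1+1$.
\end{rem}

\begin{rem}
We do not claim that our groupoids generate a congruence-distributive
variety. Whether such a representation always exists is a separate
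question \cite{RTW,W1}, which we leave open. The proof of
Lemma~\ref{le:key} uses that the identity (T2) is triggered by equality
with the constant $o$, and the projections preserve this. A majority
identity is triggered by equality of two arbitrary elements, and the
projections need not preserve that.
\end{rem}

\section{Diagrams of lattices}

In this last section we show that the construction can be carried out
for many lattices at once. A homomorphism $f\colon A\to A'$ induces a
map $\Con f\colon\Con A\to\Con A'$, which sends a congruence to the
congruence generated by its image. This map preserves arbitrary joins,
and it sends $\Cg(x,y)$ to $\Cg(f(x),f(y))$. In particular, it
preserves compact elements.

Let $I$ be a join-semilattice. A \emph{diagram} of distributive
algebraic lattices indexed by $I$ consists of such lattices $L_i$ and
maps $\phi_{ij}\colon L_i\to L_j$ for $i\leq j$ which preserve
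arbitrary joins and compact elements, such that $\phi_{ii}$ is the
identity and $\phi_{jk}\phi_{ij}=\phi_{ik}$. The maps $\phi_{ij}$ need
not be injective, and they need not preserve meets or greatest
elements.

\begin{thm}\label{th:diagram}
Let $(L_i,\phi_{ij})$ be a diagram of distributive algebraic lattices
indexed by a join-semilattice $I$. Then there is an $I$-indexed
commutative diagram $(\Gamma_i,g_{ij})$ of locally finite groupoids
with $3$-permutable congruences, together with isomorphisms
$L_i\cong\Con\Gamma_i$ under which $\phi_{ij}$ corresponds to
$\Con g_{ij}$ for all $i\leq j$.
\end{thm}
\begin{proof}
We may assume that $I$ has a least element, by adjoining one together
with the one-element lattice. We repeat the construction of
Lemma~\ref{le:names}, but give each generator $\tau$ a degree
$\deg\tau\in I$. For a level $H$, set
$\deg H=\bigvee_{\tau\in H}\deg\tau$. At each stage we add a name of
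degree $i$ for $(H,u,c)$, for every $i\in I$, every level $H$ of the
previous stage with $\deg H\leq i$, every $u\in T(H)$, and every
$c\in L_i^c$. Note that $\deg\down\tau=\deg\tau$.

If $\s$ is an admissible support datum with values in $L_i$, then
$\phi_{ij}\s$ is one with values in $L_j$. So we can define, by
induction on $\card G$, an admissible support datum $\s_G$ on $T(G)$
with values in $L_{\deg G}$. We start with $\s_\emptyset=0$, and for
$G\neq\emptyset$ we apply Theorem~\ref{th:glue} to the compatible
family
$$\phi_{\deg F,\deg G}\,\s_F\qquad(F\subsetneq G),$$
using $u_\tau$ and $c_\tau$ if $G$ has a greatest element $\tau$.

For $i\in I$, let $\Om^i$ be the set of generators of degree at most
$i$. It is the directed union of the levels $G$ with $\deg G\leq i$.
The maps $\phi_{\deg G,i}\,\s_G$ for these levels are compatible, and
they define a support datum $\s^i$ on $T(\Om^i)$ with values in $L_i$.
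Let $A_i$ be the quotient of $T(\Om^i)$ on which $\s^i$ becomes
separated. The verification in the proof of Theorem~\ref{th:ternary}
applies to $A_i$ if all names are taken of degree $i$. Indeed, the
level $H\subseteq\Om^i$ chosen there then has degree $i$, and so has
$\down\tau$, so that $\s_H$ and $\s_{\down\tau}$ are restrictions of
$\s^i$. Thus $A_i$ is locally finite, satisfies $t(x,o,y)=x$, has
$3$-permutable congruences, and $\s^i$ is classifying.

For $i\leq j$, the map $\s^j$ restricts to $\phi_{ij}\s^i$ on
$T(\Om^i)$. Hence the inclusions $T(\Om^i)\subseteq T(\Om^j)$ induce a
commutative diagram of homomorphisms $f_{ij}\colon A_i\to A_j$ with
$$\s^j(f_{ij}(x),f_{ij}(y))=\phi_{ij}(\s^i(x,y)).$$
In view of \eqref{eq:principal}, this says that $\Con f_{ij}$ and
$\phi_{ij}$ correspond to each other on principal congruences. Both
maps preserve joins, so they correspond everywhere.

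Finally, let $\Gamma_i=\Gamma(A_i)$ and let $g_{ij}$ act as $f_{ij}$ in
each component. For $\alpha\in\Con A_i$ and $\beta\in\Con A_j$, the map
$g_{ij}$ sends $\alpha^3$ into $\beta^3$ if and only if $f_{ij}$ sends
$\alpha$ into $\beta$. Therefore the isomorphisms of
Lemma~\ref{le:groupoid} identify $\Con g_{ij}$ with $\Con f_{ij}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} A.~B. Buan, H. Krause, and {\O}. Solberg, Support
varieties: an ideal approach, Homology Homotopy Appl. \textbf{9}
(2007), 45--74.

\bibitem{FLT} R. Freese, W.~A. Lampe, and W. Taylor, Congruence
lattices of algebras of fixed similarity type.~I, Pacific J. Math.
\textbf{82} (1979), 59--68.

\bibitem{GS} G. Gr\"atzer and E.~T. Schmidt, Characterizations of
congruence lattices of abstract algebras, Acta Sci. Math. (Szeged)
\textbf{24} (1963), 34--59.

\bibitem{H} A.~P. Huhn, On the representation of distributive algebraic
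lattices.~II, III, Acta Sci. Math. (Szeged) \textbf{53} (1989), 3--10
and 11--18.

\bibitem{J} B. J\'onsson, On the representation of lattices, Math.
Scand. \textbf{1} (1953), 193--206.

\bibitem{K} K.~A. Kearnes, Congruence lattices of locally finite
algebras, Algebra Universalis \textbf{54} (2005), 237--248.

\bibitem{L1} W.~A. Lampe, Congruence lattices of algebras of fixed
similarity type.~II, Pacific J. Math. \textbf{103} (1982), 475--508.

\bibitem{L2} W.~A. Lampe, Simultaneous congruence representations: a
special case, Algebra Universalis \textbf{54} (2005), 249--255.

\bibitem{M} R. McKenzie, A new product of algebras and a type reduction
theorem, Algebra Universalis \textbf{18} (1984), 29--69.

\bibitem{P1} P. Pudl\'ak, A new proof of the congruence lattice
representation theorem, Algebra Universalis \textbf{6} (1976),
269--275.

\bibitem{P2} P. Pudl\'ak, On congruence lattices of lattices, Algebra
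Universalis \textbf{20} (1985), 96--114.

\bibitem{R} P. R\r{u}\v{z}i\v{c}ka, Free trees and the optimal bound in
Wehrung's theorem, Fund. Math. \textbf{198} (2008), 217--228.

\bibitem{RTW} P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, and F. Wehrung,
Distributive congruence lattices of congruence-permutable algebras,
J. Algebra \textbf{311} (2007), 96--116.

\bibitem{S} E.~T. Schmidt, The ideal lattice of a distributive lattice
with $0$ is the congruence lattice of a lattice, Acta Sci. Math.
(Szeged) \textbf{43} (1981), 153--168.

\bibitem{W1} F. Wehrung, A solution to Dilworth's congruence lattice
problem, Adv. Math. \textbf{216} (2007), 610--625.

\bibitem{W2} F. Wehrung, Poset representations of distributive
semilattices, Internat. J. Algebra Comput. \textbf{18} (2008),
321--356.

\end{thebibliography}

\end{document}
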